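\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Optimal vanishing theorems]{Optimal vanishing theorems for the Liouville equation near quantized singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a singular source of strength $4\pi N$, solutions of the Liouville equation can violate the spherical Harnack inequality by forming a ring of $N+1$ bubbles. The vanishing theorems of Wei and Zhang for this situation assume a $C^3$ coefficient $h$, bounded boundary oscillation and an exactly quantized source. For $N\ge 2$ we prove a vanishing estimate that needs none of these assumptions. The spherical Harnack inequality holds if $\Delta\log h$ has one sign and is pinched with a ratio below an explicit constant $\kappa_N$, and it can fail at the ratio $\kappa_N$. The Laplacian vanishing theorem survives a boundary oscillation $o(\delta^{-(N-1)/(N+1)})$, where $\delta$ is the radius of the ring, and this exponent is optimal. For a fixed smooth coefficient and every $N\ge1$ we find vanishing conditions that are necessary and sufficient. Finally we compute, up to a bounded error, the distance from a bubbling solution to the family of global solutions.
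\end{abstract}

\maketitle

\section{Introduction}
This article is about bubbling solutions of
$$\Delta u+h(x)e^{u}=4\pi\alpha\delta_0$$
near the origin of $\mathbb R^2=\C$, where $h$ is a positive function. The source is called quantized when $\alpha$ is a positive integer $N$. Throughout we write $n=N+1$.

We start from the setting of Wei--Zhang \cite{wz1}, with the radius normalized to one. Let $\tilde u_k$ solve
$$\Delta\tilde u_k+\tilde h_ke^{\tilde u_k}=4\pi N\delta_0\quad\mbox{in }B_1,\qquad \tilde h_k(0)=1 .$$
Let $\phi_k$ be the harmonic function with $\phi_k(0)=0$ for which $u_k=\tilde u_k-2N\log|x|-\phi_k$ is constant on $\partial B_1$. Then
\begin{equation}\label{eq-uk}
\Delta u_k+|x|^{2N}h_ke^{u_k}=0\quad\mbox{in }B_1,\qquad h_k=\tilde h_ke^{\phi_k}.
\end{equation}
We call $u_k$ a \emph{non-simple blowup sequence} if
\begin{equation}\label{assump}
\int_{B_1}|x|^{2N}h_ke^{u_k}\le C,\qquad \max_Ku_k\le C(K)\ \mbox{ for compact }K\subset\bar B_1\setminus\{0\},
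\end{equation}
and the spherical Harnack inequality fails, that is,
\begin{equation}\label{no-sp-h}
\max_{B_1}\,|x|^{2n}h_ke^{u_k}\to\infty .
\end{equation}
The sequence has \emph{bounded oscillation} if $|\phi_k|\le C$. In that case, and for $\log\tilde h_k$ bounded in $C^1$, Kuo--Lin \cite{kl} and Bartolucci--Tarantello \cite{bt} showed that $u_k$ has local maximum points $p_0^k,\dots,p_N^k$ which asymptotically form a regular polygon around the origin. We set
\begin{equation}\label{muk-dk}
\delta_k=|p_0^k|,\qquad \mu_k=u_k(p_0^k)+2n\log\delta_k .
\end{equation}

For $\log\tilde h_k$ bounded in $C^3$, bounded oscillation and $N\ge2$, Theorem 1.2 of \cite{wz1} is the estimate
\begin{equation}\label{wz-lap}
\Delta\log h_k(0)=O(\delta_k)+O(\delta_k^{-2}\mu_ke^{-\mu_k}).
\end{equation}
The same paper states an estimate for $\nabla\log h_k(0)$, and an approximation by global solutions when $\delta_k=O(e^{-\mu_k/4})$. The vanishing statements were taken further in \cite{wz2,wz3,dwz-high}. In particular \cite{wz3} gives $\Delta\log h_k(0)\to0$ with no relation between $\delta_k$ and $\mu_k$. All these works assume at least three bounded derivatives, bounded oscillation and $\alpha=N$. Non-simple solutions have been constructed for a moving source \cite{dem}, for a strength tending to $N$ \cite{dw}, and for special or varying coefficients \cite{dwz-con,dwz-crit}. Criteria for simple blowup with a fixed coefficient and Dirichlet data are in \cite{dwz-2nd,dwz-crit}.

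Our first result is a vanishing estimate for a single solution. The Laplacian of $\log h$ is only bounded, the oscillation may be large, and the strength need not be an integer.

\begin{thm}\label{thm-rough}
Given $N\ge2$, $\Lambda>0$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $|\alpha-N|\le\frac12$, and let $u,h\in C(\bar B_1)$, $h>0$, satisfy
\begin{equation}\label{single}
\Delta u+|x|^{2\alpha}he^u=0\ \mbox{ in }B_1,\quad u=\mbox{const on }\partial B_1,\quad\int_{B_1}|x|^{2\alpha}he^u\le\Lambda .
\end{equation}
Suppose that for some $M\ge1$ and $0<\lambda\le M^2$
\begin{equation}\label{M-lambda}
|\nabla\log h|\le M,\qquad|\Delta\log h|\le\lambda\qquad\mbox{in }B_{1/2}.
\end{equation}
Then at every $p\in B_{1/2}$ with $|p|^{2+2\alpha}h(p)e^{u(p)}\ge C$,
\begin{equation}\label{law}
\Big|4(\alpha-N)+\frac1\pi\int_{B_{1/2}}\frac{\Delta\log h(x)}{1-(x/p)^{n}}\,dx\Big|\le\epsilon\lambda|p|^2+C(M|p|)^{n}.
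\end{equation}
\end{thm}

The boundary condition in (\ref{single}) is the normalization made in (\ref{eq-uk}), and the oscillation enters only through $M$. Consider a sequence for which $\Delta\log h_k$ is bounded and equicontinuous at $0$, and the spherical Harnack inequality fails at distance $\delta_k\to0$ from the origin. Since $\int_\C(1-y^n)^{-1}dy=\pi$, we obtain
\begin{equation}\label{law-cont}
\Delta\log h_k(0)=\frac{4(N-\alpha_k)}{\delta_k^2}+o(1)\qquad\mbox{provided}\quad M_k=o\big(\delta_k^{-\frac{N-1}{N+1}}\big).
\end{equation}
For $\alpha_k=N$ this is the Laplacian vanishing theorem. For $\alpha_k\ne N$ it determines the radius of the ring whenever $\Delta\log h_k(0)$ stays away from zero. Under the assumptions of \cite{wz1} the proof also gives (\ref{wz-lap}); see Remark \ref{rem-c3}.

Without continuity of $\Delta\log h$ the conclusion changes, because the kernel in (\ref{law}) changes sign. For $N\ge2$ let
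$$b_N=\sqrt\pi\,\frac{\Gamma(\frac12-\frac1n)}{\Gamma(1-\frac1n)},\qquad\kappa_N=\frac{b_N+\pi}{b_N-\pi}.$$
For example $\kappa_2\approx2.516$ and $\kappa_3\approx3.988$.

\begin{thm}\label{thm-pinch}
Let $\alpha=N\ge2$.

(a) Let $1\le\kappa<\kappa_N$. Assume (\ref{single}), (\ref{M-lambda}), and that $\Delta\log h\ge\lambda/\kappa$ in $B_{1/2}$ or $\Delta\log h\le-\lambda/\kappa$ in $B_{1/2}$. Then, with $c,C>0$ depending only on $N,\Lambda,\kappa$,
$$|x|^{2n}h(x)e^{u(x)}\le C\qquad\mbox{for}\quad|x|\le c\,(\lambda M^{-N-1})^{\frac1{N-1}} .$$

(b) There is a non-simple blowup sequence with smooth $h_k$ such that $|\nabla\log h_k|\le C$ and $1\le\Delta\log h_k\le\kappa_N$ in $B_1$.

(c) Let $\tilde h\in C^\infty(\bar B_1)$ be positive with $\tilde h(0)=1$ and $\Delta\log\tilde h(0)\ne0$. There is a non-simple blowup sequence with $\tilde h_k\equiv\tilde h$, and there are points $x_k\to0$, such that $|x_k|^{2n}h_k(x_k)e^{u_k(x_k)}\to\infty$ and $|\nabla\log h_k|\le C|x_k|^{-\frac{N-1}{N+1}}$ in $B_1$.
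\end{thm}

Thus the range of $\kappa$ in (a) is exact. The power of $M$ in (a) and the condition on $M_k$ in (\ref{law-cont}) are optimal as well.

Next we ask what happens after the Laplacian has vanished. Fix a positive $\tilde h\in C^\infty(\bar B_1)$ with $\tilde h(0)=1$ and a bounded harmonic function $\phi$ with $\phi(0)=0$. Put $h=\tilde he^\phi$ and
$$c_{ls}=\frac{\partial^l\bar\partial^s\log\tilde h(0)}{l!\,s!}\quad(l,s\ge1),\qquad g_s=\frac{\partial^sh(0)}{s!},\qquad S(x)=\sum_{s=0}^N\frac{n\,g_s}{n-s}\,x^s .$$
Let $j$ be the least integer for which the matrix $(c_{ls})_{1\le l,s\le j}$ is not zero, with $j=\infty$ if there is none. When $2j\le n$ let
\begin{equation}\label{def-A}
A=c_{jj}+2\re\sum_{l=1}^{j-1}\frac lj\,c_{lj}\,[x^{j-l}]S(x)^{j/n},
\end{equation}
where $[x^s]$ denotes the coefficient of $x^s$.

\begin{thm}\label{thm-fixed}
Let $N\ge1$. There is a non-simple blowup sequence of bounded oscillation with $\tilde h_k\equiv\tilde h$ and $\phi_k\to\phi$ locally uniformly if and only if
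\begin{equation}\label{iff}
A=0\ \ (\mbox{when }2j<n),\qquad|A|=2|g_n|\ \ (\mbox{when }2j=n),\qquad g_n=0\ \ (\mbox{when }2j>n).
\end{equation}
Consequently $\tilde h$ admits no non-simple blowup of bounded oscillation if and only if $2j\le N$ and $c_{jj}$ is the only nonzero entry of $(c_{ls})_{1\le l,s\le j}$.
\end{thm}

For instance, if $N\ge4$ then non-simple blowup with a fixed $\tilde h$ forces
$$\Delta\log h(0)=0,\qquad\Big(\Delta^2\log h+\frac4N\nabla\log h\cdot\nabla\Delta\log h\Big)(0)=0 .$$
If $N\ge4$ and $\nabla\Delta\log h(0)\ne0$, these two conditions are also sufficient. A condition of the type $g_n=0$ fixes the position of the source in \cite{dem}, and $|A|=2|g_n|$ is the borderline of a criterion for simple blowup in \cite{dwz-crit}.

The last result concerns approximation by solutions of
\begin{equation}\label{global-s}
\Delta U+|x|^{2N}e^U=0\quad\mbox{in }\mathbb R^2,\qquad\int_{\mathbb R^2}|x|^{2N}e^U<\infty .
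\end{equation}

\begin{thm}\label{thm-approx}
Let $N\ge1$ and let $u_k$ be a non-simple blowup sequence of bounded oscillation, with $\log\tilde h_k$ bounded in $C^2(\bar B_1)$. Set
$$\sigma_k=\max_l\Big|p_l^k\,\partial\log h_k(p_l^k)-\frac{2n\delta_k^{2n}}{1-\delta_k^{2n}}\Big| .$$
Then, with the infimum taken over all solutions of (\ref{global-s}),
$$\inf_U\|u_k-U\|_{L^\infty(B_1)}=\log(1+\sigma_k^2e^{\mu_k})+O(1).$$
In particular $u_k$ stays at bounded distance from global solutions if and only if $\sigma_k=O(e^{-\mu_k/2})$.
\end{thm}

\begin{rem}
The gradient of $h_k$ need not vanish. Let $\zeta=x/(1+cx)$ with $0<|c|<\frac12$, and let $\delta\to0$. By Liouville's formula,
$$\tilde u=\log\frac{8n^2\varepsilon^2|\zeta|^{2N}|\zeta'|^2}{(\varepsilon^2+|\zeta^n-\delta^n|^2)^2},\qquad\varepsilon=\delta^{n+2},$$
is a non-simple blowup family of bounded oscillation with $\tilde h\equiv1$. Its boundary values give $h_k\to|1+cx|^{2N}$, and $\delta_k\asymp e^{-\mu_k/4}$. So the vanishing of the gradient asserted in \cite[Theorem 1.1]{wz1} and \cite{wz2,dwz-high} does not hold as stated. By Theorem \ref{thm-approx}, neither does \cite[Theorem 1.3]{wz1}. That approximation is recovered from Theorem \ref{thm-approx} when $\nabla\log h_k(0)=O(\delta_k)$. If $|\nabla\log h_k(0)|\ge1/C$, the exact threshold is $\delta_k=O(e^{-\mu_k/2})$. We do not use the theorems of these papers.
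\end{rem}

\begin{rem}
The restriction $N\ge2$ in (\ref{law-cont}) and Theorem \ref{thm-pinch}(a) is necessary. By Theorem \ref{thm-fixed}, for $N=1$ every smooth $\tilde h$ admits non-simple blowup. An example with $N=1$, varying coefficients and non-vanishing Laplacian is given in \cite{dwz-crit}.
\end{rem}

The proofs avoid the linearized equation. We change the complex coordinate so that the harmonic part of the coefficient vanishes to order $N$, and then use the Pohozaev identities of the singular vector fields $y^{1-s}\partial_y$, $1\le s\le n$. They form a triangular system, similar to the loop equations of Coulomb gases. Its last diagonal entry is $\alpha-N$, and the last equation is the vanishing theorem. For Theorem \ref{thm-fixed} we also need the ring to be symmetric to high order. This comes from the linear equation satisfied by $e^{-u/2}$, a classical device for constant $h$ (see \cite{pt}).

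Section two describes the ring of bubbles, and section three contains the change of coordinate and the triangular system. The necessary conditions are proved in sections four and five, and the examples are built in section six. Section seven proves Theorem \ref{thm-approx}. Appendix A computes $\kappa_N$, and Appendix B states the published results that we use.

\medskip
{\bf Notation:} $B_r$ is the disk of radius $r$ centered at $0$, $\omega=e^{2\pi i/n}$, and $\partial=\frac12(\partial_1-i\partial_2)$. Integrals over planar sets are taken with respect to area. Constants $C$ do not depend on $k$, and $a\asymp b$ means $a/C\le b\le Ca$. We pass to subsequences freely and often omit the index $k$.

\section{Preliminary Discussions}

For a bounded, compactly supported density $m\ge0$ put
$$\rho[m](x)=\exp\Big(2\int\log|x-y|\,m(y)dy\Big),\qquad G[m]=\partial\log\rho[m]=\int\frac{m(y)}{x-y}dy .$$
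Then $\bar\partial G[m]=\pi m$. In sections two and three we make the following assumption.

\medskip
\noindent{\bf (A)} $u_k$ solves $\Delta u_k+8\pi m_k=0$ in $B_{R_k}$, $R_k\ge1$, and is constant on $\partial B_{R_k}$, where
$$m_k=\frac1{8\pi}|x|^{2\alpha_k}h_ke^{u_k},\qquad\alpha_k\to\alpha\ge1,\qquad\int_{B_{R_k}}m_k\le C .$$
Moreover $h_k(0)=1$, $|\nabla\log h_k|\le C$ in $B_{1/2}$, and $|x_k|^2m_k(x_k)\to\infty$ for some $x_k\to0$.

\medskip
We extend $m_k$ by zero. Green's representation formula gives
\begin{equation}\label{green}
m_k=|x|^{2\alpha_k}e^{\varphi_k}\rho[m_k]^{-2},\qquad\varphi_k=\log h_k+4\int\log\Big|1-\frac{x\bar y}{R_k^2}\Big|\,m_k(y)dy+\mbox{const},
\end{equation}
so $|\nabla\varphi_k|\le C$ in $B_{1/2}$. For $X\in C_c^\infty(B_{1/2},\C)$ we expand $\int\partial(Xm_k)=0$ and symmetrize the term containing $G$. This gives the Pohozaev identity
\begin{equation}\label{poho}
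\int\Big(\partial X+\frac{\alpha_k}xX+X\partial\varphi_k\Big)m_k=\iint\frac{X(x)-X(y)}{x-y}\,m_k(x)m_k(y)\,dxdy .
\end{equation}

The next lemma is essentially due to \cite{kl,bt}. We prove the form we need.

\begin{lem}\label{lem-ring}
Under (A), $\alpha$ is an integer $N$, and $u_k$ has local maximum points $p_l^k$ with $p_l^k/x_k\to\omega^l$, $0\le l\le N$. Let
$$\delta=|x_k|,\qquad t^{-2}=|p_0^k|^{2+2\alpha_k}e^{u_k(p_0^k)},\qquad P(y)=\prod_l(y-p_l^k/x_k).$$
Then $t\to0$, and $\hat m(y)=\delta^2m_k(x_ky)$ converges to the sum of the unit masses at the points $\omega^l$. For some $r_0\in(0,\frac14)$,
\begin{align}
\hat m(y)&\asymp\frac{t^2|y|^{2\alpha_k}}{(t^2+|P(y)|^2)^2}\quad\mbox{on each fixed disk},\label{near}\\
\hat m(y)&\le Ct^2|y|^{-2n-3/2}\quad\mbox{for }2\le|y|\le r_0/\delta .\label{far}
\end{align}
The oscillation of $u_k$ on $\partial B_r$ is uniformly bounded for $3\delta\le r\le r_0$.
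\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-ring}:} Let $z_k\to0$ be any points with $|z_k|^2m_k(z_k)\to\infty$, and rescale by $x=z_ky$. By (B1) of Appendix B, applied in $\C\setminus\{0\}$, the rescaled densities converge to an atom of mass $a\ge0$ at $0$ plus atoms $a_q>0$ at the points $q$ of a finite set $\Sigma\ni1$.

In the new variable $\partial\varphi_k\to0$ locally uniformly. We use (\ref{poho}) with $X$ equal to $y$ near $0$, or to $y-q$ or $1$ near $q$, and equal to zero near the other atoms. The kernel on the right is bounded, is continuous at pairs of atoms, and tends to zero at infinity. In the limit,
$$a^2=(1+\alpha)a,\qquad a_q=1,\qquad\frac{\alpha-2a}q=2\sum_{q'\ne q}\frac1{q-q'} .$$
Multiplying the last equation by $q$ and summing gives $\alpha-2a=|\Sigma|-1\ge0$. Hence $a=0$, and $\alpha=N$ is an integer with $|\Sigma|=n$. If $Q$ is the monic polynomial with roots $\Sigma$, then $yQ''-NQ'$ vanishes on $\Sigma$ and has degree less than $n$. So it is zero, and $Q=y^n-1$.

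Now take $z_k=x_k$. By (\ref{green}) the rescaled solutions have locally bounded gradient away from $\Sigma\cup\{0\}$. Thus (B2) applies at each $\omega^l$ and gives (\ref{near}) away from $0$. Let $v$ solve $-\Delta v=8\pi\hat m$ in $B_{1/2}$ with zero boundary values. There the rescaled solution equals $v+2\log t+O(1)$. Since $a=0$, (B1) bounds $e^v$ in $L^2$. Hence $v=O(t^2)$, and (\ref{near}) holds near $0$ too.

Next, $|x|^2m_k\le C$ for $2\delta\le|x|\le2r_0$ if $r_0$ is small. Otherwise we find $z_k$ as above with $|z_k|/\delta\to\infty$, and for these points $a\ge n$, a contradiction. It follows from (\ref{green}) that $|\nabla u_k|\le C/|x|$ for $3\delta\le|x|\le r_0$. So $u_k$ differs by $O(1)$ from its spherical average $\bar u_k$, and
\begin{equation}\label{average}
r\bar u_k'(r)=-4\int_{B_r}m_k\le-4n+o(1).
\end{equation}
This gives (\ref{far}). $\Box$

\medskip
Let $F_k$ be locally equicontinuous in $\C\setminus\{0\}$ with $|F_k|\le C(|y|^{2n-1}+|y|^{1-2n})$. By the lemma,
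\begin{equation}\label{moments}
\int_{|y|<r_0/\delta}F_k\,\hat m=\sum_lF_k(\omega^l)+o(1).
\end{equation}

The sequences in Theorems \ref{thm-fixed} and \ref{thm-approx} satisfy (A). For them (\ref{assump}) and Green's formula also bound $\nabla u_k$ for $r_0\le|x|\le1$. Therefore
\begin{equation}\label{outer}
u_k=\bar u_k(r_0)+O(1),\qquad m_k\le Ct^2\delta^{2n-1/2}\qquad\mbox{for }r_0\le|x|\le1 .
\end{equation}

\section{Location of blowup points}

We first choose a coordinate adapted to the ring. Let $\mathcal P$ be the set of polynomials $\psi(\zeta)=\zeta+\psi_2\zeta^2+\dots+\psi_n\zeta^n$. For a holomorphic germ $g=1+g_1x+g_2x^2+\cdots$ put
$$\mathcal G_\psi=\log\big(g(\psi)\,\psi'\,(\zeta/\psi)^{n+1}\big),\qquad T(\psi)=\big([\zeta^s]\mathcal G_\psi\big)_{1\le s\le N}.$$
The $s$-th component of $T$ is $(s-n)\psi_{s+1}$ plus a polynomial in $\psi_2,\dots,\psi_s$. So $T:\mathcal P\to\C^N$ is a homeomorphism. For $\psi_*=T^{-1}(0)$ we have
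$$g(\psi_*)\psi_*^{-n-1}\psi_*'=\zeta^{-n-1}+a\zeta^{-1}+O(1),$$
and comparison of residues gives $a=g_n$. Integration gives $S(\psi_*)\psi_*^{-n}=\zeta^{-n}+O(1)$, where $S$ is formed from the $g_s$ as in the introduction. Thus $\psi_*$ agrees to order $n$ with the inverse of $x\mapsto xS(x)^{-1/n}$. By the Lagrange inversion formula,
\begin{equation}\label{psi-star}
\mathcal G_{\psi_*}=g_n\zeta^n+O(\zeta^{n+1}),\qquad[\zeta^j]\psi_*^l=\frac lj\,[x^{j-l}]S^{j/n}\quad(1\le l\le j\le n).
\end{equation}

Assume (A), and let $\Phi_k$ be functions such that $|\nabla\Phi_k|\le C$ and $\log h_k-\Phi_k$ is harmonic in $B_{1/2}$. By (\ref{green}),
\begin{equation}\label{def-H}
m_k=|x|^{2\alpha_k}e^{\Phi_k+H_k}\rho[m_k1_{B_{r_0}}]^{-2}\quad\mbox{in }B_{r_0},
\end{equation}
where $H_k$ is harmonic with locally bounded gradient. So $H_k-H_k(0)\to\log|g|^2$ for a holomorphic $g$ with $g(0)=1$.

Fix a closed ball $\mathcal B\subset\mathcal P$ centered at $\psi_*$. Choose $r_1$ so that $|\psi'-1|\le\frac12$ in $B_{2r_1}$ and $\psi(B_{2r_1})\subset B_{r_0/2}$ for $\psi\in\mathcal B$. Let $\chi\in C_c^\infty(B_{r_1})$ be a radial cutoff equal to $1$ on $B_{r_1/2}$. For $\psi\in\mathcal B$ define $\tilde m$, $m$ and $\varphi$ in $B_{r_1}$ by
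\begin{equation}\label{def-m}
\tilde m=|\psi'|^2\,m_k\circ\psi,\qquad m=\chi\tilde m,\qquad\tilde m=|\zeta|^{2\alpha_k}e^\varphi\rho[m]^{-2}.
\end{equation}

\begin{lem}\label{lem-normal}
There are $\psi_k\to\psi_*$ in $\mathcal P$ and $a_k\to g_n$ such that, for $\psi=\psi_k$,
$$\partial(\varphi-\Phi_k\circ\psi)=na_k\zeta^N+O(|\zeta|^n)\quad\mbox{in }B_{r_1}.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-normal}:} Let $m^\circ$ be the part of $m_k1_{B_{r_0}}$ removed by the cutoff. It vanishes on $\psi(B_{r_1/2})$, and it tends to zero uniformly by (\ref{far}). From (\ref{def-H}) and (\ref{def-m}),
\begin{align*}
\varphi-\Phi_k\circ\psi={}&H_k\circ\psi+2\alpha_k\log|\psi/\zeta|+2\log|\psi'|-2\log\rho[m^\circ]\circ\psi\\
&-4\int\log\Big|\frac{\psi(\zeta)-\psi(\zeta')}{\zeta-\zeta'}\Big|\,m(\zeta')d\zeta' .
\end{align*}
This function is harmonic in $B_{r_1/2}$. The density $m$ converges to a mass $n$ at the origin, and $2N-4n=-2(n+1)$. So the gradient of the right side converges to that of $2\re\mathcal G_\psi$, uniformly for $\zeta\in B_{r_1}$ and $\psi\in\mathcal B$. Hence its Taylor coefficients of $\zeta,\dots,\zeta^N$ are $T(\psi)+e_k(\psi)$, where $e_k$ is continuous and tends to zero uniformly on $\mathcal B$. By Brouwer's theorem the map $\psi\mapsto T^{-1}(-e_k(\psi))$ has a fixed point $\psi_k\to\psi_*$. The coefficient of $\zeta^n$ tends to $g_n$ by (\ref{psi-star}). $\Box$

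\medskip
We take $\psi=\psi_k$ and rescale by $\zeta=x_ky$. From now on $m,\tilde m,\chi,\varphi$ denote the rescaled objects, and $\rho=\rho[m]$, $G=G[m]$. The estimates (\ref{near}), (\ref{far}) and (\ref{moments}) hold for $m$, with the roots of $P$ replaced by $\psi^{-1}(p_l^k)/x_k$. Put
$$w=y\,\partial\varphi,\qquad\nu_s=\int y^{-s}m .$$
Differentiation of (\ref{def-m}) gives
\begin{equation}\label{dm}
y\,\partial m=(\alpha_k-2yG)m+f,\qquad f=wm+y\,\partial\chi\,\tilde m .
\end{equation}
The last term of $f$ is supported where $|y|\asymp1/\delta$. By (\ref{far}) its $L^1$ norm is $O(\delta^{2n-1/2})=O(\delta^{n+1})$.

\begin{prop}\label{prop-key}
Suppose that $\delta^n\le\eta\to0$ and
\begin{equation}\label{eta}
|\nabla\varphi(y)|\le\eta(1+|y|)^N\quad\mbox{for }|y|<r_1/\delta .
\end{equation}
Then $\nu_s=O(\eta)$ for $1\le s\le N$, and
\begin{equation}\label{key}
(\alpha_k-N)\nu_n+\int y^{-n}w\,m=O(\eta^2+\delta^{n+1}).
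\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-key}:} For $1\le s\le n$ multiply (\ref{dm}) by $y^{-s}$ and integrate by parts. There is no contribution from the origin, since $m=O(|y|^{2\alpha_k})$. Moreover
$$-2\int y^{1-s}Gm=-\iint\frac{x^{1-s}-y^{1-s}}{x-y}\,m(x)m(y)=\sum_{l=1}^{s-1}\nu_l\nu_{s-l}.$$
Therefore
$$(\alpha_k+1-s)\nu_s+\sum_{l=1}^{s-1}\nu_l\nu_{s-l}+\int y^{-s}f=0 .$$
The last integral is $O(\eta)$ by (\ref{eta}) and (\ref{moments}). For $s\le N$ we have $\alpha_k+1-s\ge\frac12$, so $\nu_s=O(\eta)$ by induction. The equation for $s=n$ is (\ref{key}). $\Box$

\medskip
We also need the equations for point masses near a regular polygon. Let $Z=\{\xi\in\C^n:\sum_l\xi_l=0\}$. For small $\xi\in Z$ set
$$y_l=\omega^le^{\xi_l},\qquad E_l(\xi)=N-2\sum_{s\ne l}\frac{y_l}{y_l-y_s}\qquad(0\le l\le N).$$
In the next lemma $w$ is any complex valued function, and $\|w\|$ is its $C^1$ norm on $\frac12\le|y|\le2$.

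\begin{lem}\label{lem-E}
$E$ is a local diffeomorphism of $Z$ fixing $0$. If $\|w\|$ is small, there is a unique small $\xi\in Z$ for which $E_l(\xi)+w(y_l)$ does not depend on $l$. The common value $\mathcal R(w)=\frac1n\sum_lw(y_l)$ is continuous in $w$, and
\begin{equation}\label{R-exp}
\mathcal R(w_1+w_2)=\mathcal R(w_1)+\frac1n\sum_lw_2(\omega^l)+O\big((\|w_1\|+\|w_2\|)\|w_2\|\big).
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-E}:} We have $\sum_lE_l=0$ and $E(0)=0$. Regard $E$ as a function on $\C^n$. Its differential at $0$ is symmetric, has zero row sums, and has the positive off-diagonal entries $\frac12\sin^{-2}(\pi(l-s)/n)$. (Up to a factor, this is the circulant matrix of \cite{wz1}.) Its kernel therefore consists of the constant vectors, and it is invertible on $Z$. The contraction principle gives $\xi$ as a Lipschitz function of $w$ vanishing at $w=0$, and (\ref{R-exp}) follows. $\Box$

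\section{Vanishing estimates for rough coefficients}

\noindent{\bf Proof of Theorem \ref{thm-rough}:} Suppose that the statement fails for $C=k$, $k=1,2,\dots$, with data $u_k,h_k,\alpha_k,M_k,\lambda_k$ and points $p=x_k$. Since $n\ge3$, the function $(1-y^n)^{-1}$ is integrable on $\C$. So the left side of (\ref{law}) is at most $2+C(M_k|x_k|)^2$, which forces $M_k|x_k|\to0$.

Dilate by the factor $M_k$ and normalize $h_k(0)=1$. Each term of (\ref{law}) is invariant. We arrive at a sequence satisfying (A), with $|\Delta\log h_k|\le\lambda\le1$. The integral now extends over $B_{M_k/2}$, and the part outside $B_{1/2}$ is $O(\delta^n)$. By Lemma \ref{lem-ring}, $\alpha_k\to N$. To reach a contradiction it suffices to prove
\begin{equation}\label{goal}
4(\alpha_k-N)+\frac{I_k}\pi=o(\lambda\delta^2)+O(\delta^n),\qquad I_k=\int_{B_{1/2}}\frac{\Delta\log h_k(x)}{1-(x/x_k)^n}dx .
\end{equation}

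Let $\Phi_k$ be the Newtonian potential of $1_{B_{1/2}}\Delta\log h_k$ minus its linear part at $0$. Then $|\nabla\Phi_k(x)|\le C\lambda|x|\log(2/|x|)$. By Lemma \ref{lem-normal}, (\ref{eta}) holds with
$$\eta=C\big(\lambda\delta^2\log(1/\delta)+\delta^n\big),\qquad\mbox{and}\quad\eta^2=o(\lambda\delta^2+\delta^n).$$
Put $F(v)=(1_{B_{1/2}}\Delta\log h_k)(x_kv)$. Then
$$W(y):=(x\,\partial\Phi_k)(x_ky)=\frac{\delta^2}{4\pi}\int F(v)\frac{y^2}{v(y-v)}dv .$$
For $|v|>1$ we split the kernel as $-\frac{y^2}{v^2}+\frac{y^3}{v^2(y-v)}$. This gives
$$W=\gamma y^2+\lambda\delta^2W_0,\qquad|\gamma|\le C\lambda\delta^2\log(1/\delta),\qquad|W_0|\le C(1+|y|)^3,$$
where $\gamma$ is a constant and the functions $W_0$ are locally equicontinuous. By Lemma \ref{lem-normal},
$$w(y)=(1+O(\delta|y|))\,W(\hat y)+O(\delta^n|y|^n),\qquad\hat y=\frac{\psi(x_ky)}{x_k}=y(1+O(\delta|y|)).$$
Hence (\ref{moments}) yields
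$$\int y^{-n}w\,m=\gamma\nu_{n-2}+O(|\gamma|\delta)+\lambda\delta^2\Big(\sum_lW_0(\omega^l)+o(1)\Big)+O(\delta^n).$$
Since $1\le n-2\le N$, Proposition \ref{prop-key} gives $\gamma\nu_{n-2}=O(\eta^2)$. Also $\sum_l\omega^l=\sum_l\omega^{2l}=0$, and so
$$\lambda\delta^2\sum_lW_0(\omega^l)=\sum_lW(\omega^l)=\frac{\delta^2}{4\pi}\int F(v)\sum_l\frac{\omega^l}{\omega^l-v}\,dv=\frac n{4\pi}I_k .$$
Finally $\nu_n=n+o(1)$. Thus (\ref{key}) becomes
$$(\alpha_k-N)(n+o(1))+\frac n{4\pi}I_k=o(\lambda\delta^2)+O(\delta^n).$$
As $I_k=O(\lambda\delta^2)$, this implies (\ref{goal}). $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-pinch}(a):} Let $K_+$ and $K_-$ be the integrals over $\C$ of the positive and negative parts of $\re(1-y^n)^{-1}$. By Appendix A, $K_+/K_-=\kappa_N$. With the sign chosen as that of $\Delta\log h$,
$$\pm\re\int_{B_{1/2}}\frac{\Delta\log h(x)}{1-(x/p)^n}dx\ge\lambda|p|^2\Big(\frac{K_+}\kappa-K_-\Big)-C\lambda|p|^n .$$
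The bracket is positive, and $\lambda\le M^n$. Apply Theorem \ref{thm-rough} with $\epsilon$ equal to the bracket divided by $2\pi$. At any point $p$ where $|p|^{2n}he^u$ is at least the constant of that theorem, we obtain $\lambda|p|^2\le C(M|p|)^n$. This means $|p|^{N-1}\ge\lambda M^{-n}/C$. $\Box$

\begin{rem}\label{rem-c3}
Under the assumptions of \cite{wz1}, with $N\ge2$, subtract a harmonic polynomial from $\log h_k$ so that $\partial\Phi_k=\frac14\Delta\log h_k(0)\,\bar x+O(|x|^2)$. Then (\ref{key}), with $\eta=C\delta^2$, gives $\Delta\log h_k(0)=O(\delta_k)$. This contains (\ref{wz-lap}).
\end{rem}

\section{Vanishing of higher order derivatives}

In this section $\alpha_k=N$. The main point is that $m$ is invariant under rotation by $\omega$ up to an error $O(\eta)$, however small the bubbles are. We begin with an inequality of Korn type.

\begin{lem}\label{lem-korn}
Let $\rho$ be a real $C^2$ function on $\{\frac15<|y|<5\}$, and suppose that $y\,\partial^2\rho-N\partial\rho$ has $C^{1/2}$ norm at most $\eta$. Then there is a real linear combination $\rho_0$ of $1$, $\re y^n$, $\im y^n$, $|y|^{2n}$ such that $\|\rho-\rho_0\|_{C^2(\mathcal A)}\le C\eta$, where $\mathcal A=\{\frac14\le|y|\le4\}$.
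\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-korn}:} On a small disk use the coordinate $v=y^n$. The hypothesis says that $\|\partial_v^2\rho\|_{C^{1/2}}\le C\eta$. Multiply $\partial_v^2\rho$ by a cutoff, convolve with $1/(\pi\bar v)$, and apply $\bar\partial_v$. By Schauder estimates the result $\beta$ is $O(\eta)$. Where the cutoff equals one, $\partial_v(\partial_v\bar\partial_v\rho-\beta)=0$.

Since $\partial_v\bar\partial_v\rho$ is real, the antiholomorphic function $\partial_v\bar\partial_v\rho-\beta$ has imaginary part $O(\eta)$. On a smaller disk it therefore equals a real constant $c$ up to $O(\eta)$. All second derivatives of $\rho-c|v|^2$ are then $O(\eta)$, which proves the estimate on that disk. Cover $\mathcal A$ by finitely many such disks. On overlapping disks the four coefficients differ by $O(\eta)$, so one choice works everywhere. $\Box$

\begin{prop}\label{prop-sym}
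Under the assumptions of Proposition \ref{prop-key}, with $\alpha_k=N$,
$$\int y^{l-n}\bar y^s\,m=O(\eta)\qquad\mbox{if}\quad l,s\ge1,\quad l\ne s,\quad l+s\le n .$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop-sym}:} Let $F=y^{l-n}\bar y^s$, and put $m'(y)=m(\omega y)$, $\rho'(y)=\rho(\omega y)$. Then $\int Fm'=\omega^{s-l}\int Fm$ and $\omega^{s-l}\ne1$. So it suffices to prove $\int F(m-m')=O(\eta)$. We write
\begin{equation}\label{m-rho}
m=c\,\chi|y|^{2N}e^{\varphi_0}\rho^{-2},\qquad\varphi_0=\varphi-\varphi(0),\qquad|\varphi_0|\le C\eta(1+|y|)^n .
\end{equation}

\emph{Step 1: the equation for $\rho$.} Let $\Theta=y(\partial G+G^2)-NG$. Since $\partial\rho=G\rho$,
$$y\,\partial^2\rho-N\partial\rho=\Theta\rho .$$
By (\ref{dm}), $\bar\partial\Theta=\pi f$, and $\Theta$ tends to zero at infinity. Hence $\Theta(y)=\int\frac{f(v)}{y-v}dv$.

Let $d(y)$ be $t$ plus the distance from $y$ to the roots of $P$. Away from the roots, $\rho\to|y^n-1|^2$. So (\ref{near}) and (\ref{m-rho}) give $c\asymp t^2$. On $\frac16\le|y|\le6$ we then have
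$$m\asymp t^2d^{-4},\qquad\rho\asymp d^2,\qquad|G|\le C/d,\qquad|\Theta|\le C\eta/d .$$
The last two bounds follow from (\ref{far}) and $\int t^2(t+|v|)^{-4}|y-v|^{-1}dv\le C/(t+|y|)$. Consequently both $\Theta\rho$ and $\bar\partial(\Theta\rho)=\pi f\rho+\Theta\bar G\rho$ are $O(\eta)$ on this annulus. By $L^p$ estimates $\Theta\rho$ is $O(\eta)$ in $C^{1/2}$ on $\frac15<|y|<5$.

Lemma \ref{lem-korn} now gives a function $\rho_0$, which necessarily tends to $|y^n-1|^2$. It is invariant under rotation by $\omega$. Hence
\begin{equation}\label{rho-close}
\|\rho-\rho_0\|_{C^2(\mathcal A)}+\|\rho'-\rho_0\|_{C^2(\mathcal A)}\le C\eta .
\end{equation}

\emph{Step 2: the annulus $\mathcal A$.} Away from the roots of unity, (\ref{m-rho}) and (\ref{rho-close}) give $m/m'=1+O(\eta)$. In a fixed small disk around a root of unity, $\rho$ and $\rho'$ are uniformly convex. Their minimum points $q$, $q'$ tend to the center and satisfy $|q-q'|\le C\eta$. Since $\rho_0$ is bounded in $C^3$,
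$$D^2\rho(q+v)-D^2\rho'(q'+v)=O(\eta)\quad\mbox{for small }|v| .$$
At $q$ the equation $\partial\bar\partial\log\rho=\pi m$ reads $\rho\,\partial\bar\partial\rho=\pi c|q|^{2N}e^{\varphi_0(q)}$, and similarly for $\rho'$ at $q'$. Therefore $\rho(q)/\rho'(q')=1+O(\eta)$. Taylor's formula and convexity then give $\rho(q+v)/\rho'(q'+v)=1+O(\eta)$, and so
$$m(q+v)=(1+O(\eta))\,m'(q'+v).$$
With a partition of unity we conclude that $\int\theta F(m-m')=O(\eta)$ for any fixed $\theta\in C_c^\infty(\mathcal A)$.

\emph{Step 3: the rest of the plane.} Let $\mathcal O=\{|y|\le\frac12\}\cup\{|y|\ge2\}$, $\ell=\log(\rho/\rho')$ and $D=\sup_{\mathcal O}|\ell|<\infty$. We have $\Delta\ell=4\pi(m-m')$, and $\ell=O(\eta)$ on $\partial\mathcal O$. Since $\chi$ is radial, (\ref{m-rho}) gives in $\mathcal O$
$$|m-m'|\le C(D+\eta)(1+|y|)^n(m+m')\le Ct^2(D+\eta)(1+|y|)^{-3}.$$
The maximum principle, with the barriers $1-|y|^2$ and $1-|y|^{-1}$ on the two components, gives $D\le C\eta+Ct^2(D+\eta)$. So $D\le C\eta$, and $\int_{\mathcal O}|F||m-m'|\le C\eta$ by (\ref{moments}). Together with Step 2 this proves the proposition. $\Box$

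\medskip
\noindent{\bf Proof of Theorem \ref{thm-fixed} (necessity):} Take
\begin{equation}\label{def-Phi}
\Phi_k=\Phi=\log\tilde h-2\re\sum_{s=1}^n\frac{\partial^s\log\tilde h(0)}{s!}x^s .
\end{equation}
By (\ref{green}), (\ref{outer}) and (\ref{def-H}), the function $g$ of section three satisfies $|g|^2=he^{-\Phi}$. Its Taylor coefficients up to order $n$ are therefore the numbers $g_s$ of the introduction.

Let $J=\min(2j,n)$. For $\psi\in\mathcal P$, the Taylor polynomial of $\Phi\circ\psi$ of degree $n$ contains only monomials $\zeta^l\bar\zeta^s$ with $l,s\ge1$ and $\max(l,s)\ge j$. These have degree at least $j+1$. Up to degree $J$, the only one with $l=s$ is $|\zeta|^{2j}$, which occurs when $2j\le n$. Its coefficient is
\begin{equation}\label{A-psi}
A(\psi)=c_{jj}+2\re\sum_{l=1}^{j-1}c_{lj}\,[\zeta^j]\psi^l ,
\end{equation}
and $A(\psi_*)=A$ by (\ref{psi-star}). When $2j>n$, all terms containing $A$ below are to be omitted.

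By Lemma \ref{lem-normal}, (\ref{eta}) holds with $\eta=C\delta^{\min(j+1,n)}$, and $\eta^2=O(\delta^{J+1})$. In (\ref{key}) expand $w$ up to degree $J$ in $\zeta=x_ky$. The remainder contributes $O(\delta^{J+1})$. By Proposition \ref{prop-sym}, the mixed monomials with $l\ne s$ contribute $O(\eta^2)$. The two remaining terms are evaluated by (\ref{moments}), and we obtain
$$jA(\psi_k)\,|x_k|^{2j}+na_kx_k^n=o(|x_k|^J).$$
Since $A(\psi_k)\to A$ and $a_k\to g_n$, this gives (\ref{iff}) in each of the three cases. $\Box$

\section{Construction of non-simple blowup solutions}

We call distinct nonzero points $p_0,\dots,p_N$ \emph{balanced} for a real function $\varphi$ if
$$p_l\,\partial\varphi(p_l)+N-2\sum_{s\ne l}\frac{p_l}{p_l-p_s}=0,\qquad0\le l\le N .$$
If $w(y)=(x\,\partial\varphi)(py)$ is small and $\mathcal R(w)=0$, then the points $py_l$ of Lemma \ref{lem-E} are balanced for $\varphi$.

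\begin{lem}\label{lem-real}
Let $h_k\in C^\infty(\bar B_1)$ be positive with $h_k(0)=1$, and let $p_l^k\to0$ be balanced for $\log h_k$. Then there are harmonic functions $\phi_k^\circ\to0$ in $C^1(\bar B_1)$, with $\phi_k^\circ(0)=0$, and a non-simple blowup sequence with the coefficients $h_ke^{\phi_k^\circ}$. The quantity in (\ref{no-sp-h}) tends to infinity at points $x_k$ with $x_k/p_0^k\to1$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-real}:} Fix $k$. Let $Q(0)=0$, $Q'=\prod_l(x-p_l)$, and
$$\phi^\circ=-4\sum_l\log|1-x\bar p_l|+\tau\re Q,\qquad V=|x|^{2N}h_ke^{\phi^\circ}.$$
For every real $\tau$, the balance equations say that $(p_l)$ is a critical point of the function $\mathcal F$ in (B3). The Hessian there is affine in $\tau$. The coefficient of $\tau$ is block diagonal and invertible, because $Q''(p_l)\ne0$. So the critical point is nondegenerate for some $\tau\in(0,1/k)$.

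Let $v_\varepsilon$ be given by (B3), and put $u_k=v_\varepsilon+2\log\varepsilon$. For $\varepsilon$ small the mass is at most $8\pi n+1$, and $u_k\le0$ for $|x|\ge2\max_l|p_l|$. Also $|x|^2Ve^{u_k}\ge k$ at some point within $|p_0|/k$ of $p_0$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-pinch}(b):} Let $\delta\to0$ and $\Omega_\delta=\{\re x^n>\delta^n\}$. By Appendix A,
$$\int_\C\frac{1+(\kappa_N-1)1_{\Omega_\delta}}{1-(x/\delta)^n}dx=0 .$$
Choose $\theta\in C_c^\infty(B_1)$ with $0\le\theta\le1$, invariant under rotation by $\omega$, and so close to the indicator function of $\Omega_\delta\cap B_1$ that
$$I=\frac1{4\pi}\int_\C\frac{1+(\kappa_N-1)\theta}{1-(x/\delta)^n}dx=O(\delta^n).$$
Let $L$ be $|x|^2/4$ plus the Newtonian potential of $(\kappa_N-1)\theta$. By symmetry $x\,\partial L$ takes the same value at all points $\delta\omega^l$, and averaging over $l$ shows that this value is $I$. So these points are balanced for
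$$\log h=L-L(0)-2\re\frac{Ix^n}{n\delta^n}.$$
This function has uniformly bounded gradient, and its Laplacian lies in $[1,\kappa_N]$. Lemma \ref{lem-real} completes the proof. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-pinch}(c):} We first compute $\mathcal R=\mathcal R(by)$ for small $b\in\C$. Let $Q=\prod_l(y-y_l)=\sum_sQ_sy^s$. Then $Q_n=1$, and $Q_0=-1$ because $\xi\in Z$. The polynomial
$$yQ''-(N-\mathcal R+by)Q'+nbQ$$
has degree less than $n$ and vanishes at each $y_l$, so it is zero. This means
$$(s+1)(N-s-\mathcal R)Q_{s+1}=b(n-s)Q_s,\qquad0\le s\le N .$$
Combining these relations gives $\mathcal R\prod_{s=1}^N(s-\mathcal R)=b^n$. Hence $\mathcal R(by)=b^n(1+o(1))/N!$.

Now let $b=\delta^{2/n}b'$ and
$$\log h=\log\tilde h-x\cdot\nabla\log\tilde h(0)+2\re(bx/\delta).$$
Then $w(y)=(x\,\partial\log h)(\delta y)=by+w_2$ with $\|w_2\|=O(\delta^2)$. Since $n\ge3$, the mean of $w_2$ over the roots of unity is $c_{11}\delta^2+O(\delta^3)$, where $c_{11}=\frac14\Delta\log\tilde h(0)\ne0$. By (\ref{R-exp}),
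$$\delta^{-2}\mathcal R(w)=\frac{(b')^n}{N!}+c_{11}+o(1)$$
uniformly for bounded $b'$. The limit has simple zeros, so by Brouwer degree $\mathcal R(w)=0$ for some bounded $b'$. Then $|\nabla\log h|\le C\delta^{2/n-1}=C\delta^{-\frac{N-1}{N+1}}$, and Lemma \ref{lem-real} applies. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-fixed} (sufficiency):} Define $\Phi$ by (\ref{def-Phi}), and $g$ by $|g|^2=he^{-\Phi}$, $g(0)=1$. For $(\psi,a)$ near $(\psi_*,g_n)$ and small $p\in\C$ put
$$\hat\varphi=\Phi\circ\psi+2\re(a\zeta^n),\qquad w(y)=(\zeta\,\partial\hat\varphi)(py),\qquad\mathcal R=\mathcal R(w).$$

\emph{Step 1: expansion of $\mathcal R$.} By the implicit function theorem, $\xi$ and $\mathcal R$ are smooth in $(p,\psi,a)$, including at $p=0$. The description of $\Phi\circ\psi$ in section five and (\ref{R-exp}) with $w_1=0$ give
\begin{equation}\label{R1}
\mathcal R=jA(\psi)|p|^{2j}+nap^n+O(|p|^{J+1}).
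\end{equation}
For the imaginary part we need the better estimate
\begin{equation}\label{R2}
\im\mathcal R=n\im(ap^n)+O(|p|^{n+1}).
\end{equation}
To prove it, consider the real function
$$\mathcal W(p,\xi)=\sum_l\hat\varphi(py_l)+2N\sum_l\log|y_l|-4\sum_{l<s}\log|y_l-y_s| .$$
Since $\partial\mathcal W/\partial\xi_l=w(y_l)+E_l(\xi)$, the point $\xi(p)$ is critical for $\mathcal W(p,\cdot)$ on $Z$. So $\mathcal E(p)=\mathcal W(p,\xi(p))$ is smooth and real, and $p\,\partial_p\mathcal E=n\mathcal R$.

Relabeling the points shows that $\mathcal R(\omega p)=\mathcal R(p)$. Hence the Taylor polynomial of $\mathcal R$ of degree $n$ consists of powers of $|p|^2$ with real coefficients and a multiple of $p^n$. Every monomial of degree at most $n$ in $\zeta\,\partial\hat\varphi$, other than $na\zeta^n$, contains $\bar\zeta$. So the formula $\mathcal R=\frac1n\sum_lw(y_l)$ shows that the coefficient of $p^n$ is $na$. This proves (\ref{R2}).

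\emph{Step 2: solving $\mathcal R=0$.} We take $p=\delta e^{i\vartheta}$ with $\vartheta$ fixed and $\delta\to0$.

Suppose $2j\ge n$. By (\ref{iff}) we can choose $\vartheta$ with $jA+ng_ne^{in\vartheta}=0$. With $\psi=\psi_*$, (\ref{R1}) reads $\delta^{-n}\mathcal R=n(a-g_n)e^{in\vartheta}+O(\delta)$. By Brouwer's theorem this vanishes for some $a=g_n+O(\delta)$.

Suppose $2j<n$, so that $A=0$. Then $c_{lj}\ne0$ for some $l<j$, since otherwise $A=c_{jj}\ne0$. Take the least such $l$. By (\ref{A-psi}), $A(\psi)$ is a nonconstant real affine function of the coefficient $\psi_{j-l+1}$. So there is a line $\psi^\tau$ through $\psi_*$ with $A(\psi^\tau)=\tau$. Choose $\vartheta$ so that $g_ne^{in\vartheta}$ is real, and let $a=g_n+i\tau'e^{-in\vartheta}$. By (\ref{R1}) and (\ref{R2}),
$$\Big(\frac{\re\mathcal R}{j\delta^{2j}},\frac{\im\mathcal R}{n\delta^n}\Big)=(\tau,\tau')+O(\delta),$$
which again vanishes for some $(\tau,\tau')=O(\delta)$.

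In both cases we have found $(\psi,a)\to(\psi_*,g_n)$ and points $\zeta_l\to0$ that are balanced for $\hat\varphi$.

\emph{Step 3: return to the original coordinate.} Let $p_l=\psi(\zeta_l)$, and define $\varphi$ in a fixed small disk by
\begin{equation}\label{back}
|\psi'|^2|\psi|^{2N}e^{\varphi\circ\psi}\prod_l|\psi-p_l|^{-4}=|\zeta|^{2N}e^{\hat\varphi}\prod_l|\zeta-\zeta_l|^{-4}.
\end{equation}
The balance equations say that near each $\zeta_l$ the right side is a constant times $|\zeta-\zeta_l|^{-4}(1+O(|\zeta-\zeta_l|^2))$. The function $|\psi'|^2|\psi-p_l|^{-4}$ has the same form. So the points $p_l$ are balanced for $\varphi$.

By (\ref{back}), $\varphi-\Phi$ is harmonic. As $\delta\to0$ it converges to $2\re\mathcal H$, where
$$\mathcal H\circ\psi_*+\log\big(\psi_*'(\zeta/\psi_*)^{n+1}\big)=g_n\zeta^n .$$
By (\ref{psi-star}), $\mathcal H=\log g+O(x^{n+1})$. Put $\phi^\delta(x)=\phi((1-\delta)x)$. The holomorphic functions $\partial(\varphi-\log\tilde h-\phi^\delta)$ thus converge near $0$ to a function that is $O(x^n)$.

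Let $Q_\delta'$ be their interpolation polynomial of degree at most $N$ at the points $p_l$, and let $Q_\delta(0)=0$. By Hermite's integral formula, $Q_\delta'$ converges to the Taylor polynomial of degree $N$ of the limit, which is zero. The points $p_l$ are balanced for $\log\tilde h+\phi^\delta+2\re Q_\delta$. Lemma \ref{lem-real} now gives the required sequence.

It remains to prove the last assertion of the theorem. The numbers $g_1,\dots,g_n$ can be prescribed freely by the choice of $\phi$, and $A$ does not involve $g_n$. So (\ref{iff}) can be met if $2j\ge n$. If $2j<n$ and $l<j$ is least with $c_{lj}\ne0$, then (\ref{def-A}) is a nonconstant real affine function of $g_{j-l}$, and can be made zero. In the remaining case $A=c_{jj}\ne0$ for every $\phi$. Since a bounded sequence $\phi_k$ has a locally uniformly convergent subsequence, no non-simple blowup of bounded oscillation is then possible. $\Box$

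\section{Approximation by global solutions}

\noindent{\bf Proof of Theorem \ref{thm-approx}:} Write $p_l^k=py_l$ with $y_l=\omega^le^{\xi_l}$, $\xi\in Z$, $\xi\to0$. We use the variable $y=x/p$. Let $\delta=\delta_k$, $t=e^{-\mu_k/2}$, $P=\prod_l(y-y_l)$ and $\hat m(y)=|p|^2m_k(py)$.

\emph{Step 1: the profile.} In (\ref{poho}) take $X=x$ in $B_{1/4}$. By (\ref{moments}) and (\ref{outer}) the total mass $\nu$ of $m_k$ satisfies $n\nu=\nu^2+O(\delta)$, so $\nu=n+O(\delta)$. With (\ref{far}), the equality in (\ref{average}) gives $r\bar u_k'(r)=-4n+O(\delta/r)$ for $3\delta\le r\le r_0$. Together with (\ref{near}) and (\ref{outer}) this yields
\begin{equation}\label{profile}
u_k(py)+2n\log|p|=-2\log\frac{t^2+|P(y)|^2}t+O(1),\qquad|py|\le1 .
\end{equation}

\emph{Step 2: the shape of the polygon.} Let $a_l$ be the mass of $\hat m$ in a fixed small disk around $y_l$. By (\ref{profile}) the mass outside these disks is $O(t^2)$, and the first moment about $y_l$ in each disk is $O(t)$. Use (\ref{poho}) in the variable $y$, with $X$ equal to $y-y_l$ or to $1$ near $y_l$, and equal to zero near the other roots. All integrands are bounded and are Lipschitz near the roots.

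The first choice gives $a_l=a_l^2+O(t)$, so $a_l=1+O(t)$. The second, combined with (\ref{green}), gives
$$p_l^k\,\partial\log h_k(p_l^k)-2\sum_s\frac{p_l^k\,\overline{p_s^k}}{1-p_l^k\,\overline{p_s^k}}+E_l(\xi)=O(t).$$
The sum over $s$ equals $n\delta^{2n}/(1-\delta^{2n})+O(\delta^2|\xi|)$. Since $|E(\xi)|\asymp|\xi|$ by Lemma \ref{lem-E}, we conclude that
\begin{equation}\label{sigma-xi}
d:=t+|\xi|\asymp t+\sigma_k .
\end{equation}

\emph{Step 3: comparison.} By (B4), the solutions of (\ref{global-s}) are given by
$$U(py)+2n\log|p|=-2\log\frac{\varepsilon^2+|y^n-b|^2}\varepsilon+\log(8n^2),\qquad\varepsilon>0,\ b\in\C .$$
Take $\varepsilon=d$ and $b=1$. Then $d^2+|y^n-1|^2\asymp d^2+|P|^2$, and the quotient of $(t^2+|P|^2)/t$ by $(d^2+|P|^2)/d$ lies in $[t/d,d/t]$. Hence $\|u_k-U\|_\infty\le2\log(d/t)+C$.

Conversely, let $U$ be arbitrary and write $\|u_k-U\|_\infty=2\log K$, with $K\ge1$. Evaluating (\ref{profile}) at $y_l$ gives
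$$2|e^{n\xi_l}-b|\le\frac{\varepsilon^2+|y_l^n-b|^2}\varepsilon\le CKt .$$
Since $\sum_l\xi_l=0$, it follows that $|\xi|\le CKt$, and so $d/t\le CK$. The infimum is therefore $2\log(d/t)+O(1)$. By (\ref{sigma-xi}) this equals $\log(1+\sigma_k^2e^{\mu_k})+O(1)$. $\Box$

\section{Appendix A: The pinching constant}

Let $n\ge3$. The mean of $(1-y^n)^{-1}$ over the circle $|y|=r$ is $1$ for $r<1$ and $0$ for $r>1$. Hence
$$\int_\C\frac{dy}{1-y^n}=K_+-K_-=\pi .$$
The real part of the integrand is negative exactly in $\Omega=\{\re y^n>1\}$. There it is the $\bar\partial$ derivative of $\frac{|y|^2-1}{y(1-y^n)}$, a bounded function which is $o(1/|y|)$ at infinity. Apply Stokes' theorem on the $n$ components of $\Omega$, whose boundaries are given by $y^n=1+is$ with $s$ decreasing. We get
$$\int_\Omega\frac{dy}{1-y^n}=\frac1{2i}\int_{-\infty}^\infty\frac{(1+s^2)^{1/n}-1}{s(1+is)}ds=-\frac12\int_{-\infty}^\infty\frac{(1+s^2)^{1/n}-1}{1+s^2}ds=-\frac{b_N-\pi}2 .$$
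Thus $K_\pm=(b_N\pm\pi)/2$ and $K_+/K_-=\kappa_N$.

\section{Appendix B: Results used in the proofs}

\noindent{\bf (B1)} (Brezis--Merle \cite{bm}.) Let $-\Delta v_k=V_ke^{v_k}$ in a planar domain, with $0\le V_k\le C$ and $\int e^{v_k}\le C$. Suppose $v_k$ is not locally bounded above. Then along a subsequence $V_ke^{v_k}$ converges to a sum of atoms of mass at least $4\pi$ at the finitely many blowup points, and $v_k\to-\infty$ locally uniformly elsewhere. Also, if $-\Delta v=f$ in a disk and $v=0$ on its boundary, then $\int e^{2\pi|v|/\|f\|_{L^1}}$ is bounded by a constant depending only on the disk.

\medskip
\noindent{\bf (B2)} (Li \cite{li}.) Suppose in addition that the domain is a disk whose center is the only blowup point, that $V_k\ge1/C$ and $|\nabla V_k|\le C$, and that $v_k$ has bounded oscillation on the boundary. If $q_k$ is a maximum point of $v_k$, then
$$v_k(x)=\log\frac{e^{v_k(q_k)}}{(1+e^{v_k(q_k)}|x-q_k|^2)^2}+O(1).$$

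\noindent{\bf (B3)} (Esposito--Grossi--Pistoia \cite{egp}, for the disk.) Let $V\ge0$ be smooth on $\bar B_1$. Let distinct points $p_l\in B_1$ with $V(p_l)>0$ form a nondegenerate critical point of
$$\mathcal F=\sum_l\log V(p_l)+2\sum_{l,s}\log|1-p_l\bar p_s|-4\sum_{l<s}\log|p_l-p_s| .$$
Then for small $\varepsilon$ there are solutions of $-\Delta v_\varepsilon=\varepsilon^2Ve^{v_\varepsilon}$ in $B_1$, with $v_\varepsilon=0$ on $\partial B_1$, such that $\varepsilon^2Ve^{v_\varepsilon}\rightharpoonup8\pi\sum_l\delta_{p_l}$ as $\varepsilon\to0$. They are bounded on compact subsets of $\bar B_1\setminus\{p_l\}$.

\medskip
\noindent{\bf (B4)} (Prajapat--Tarantello \cite{pt}.) The solutions of (\ref{global-s}) are the functions $\log\frac{8n^2\varepsilon^2}{(\varepsilon^2+|x^n-b|^2)^2}$ with $\varepsilon>0$ and $b\in\C$.

\begin{thebibliography}{99}
\bibitem{bt} D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications. J. Differential Equations 262 (2017), 3887--3931.
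\bibitem{bm} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{dw} T. D'Aprile, J. Wei, Bubbling solutions for the Liouville equation with a singular source: non-simple blow-up. J. Funct. Anal. 279 (2020).
\bibitem{dwz-con} T. D'Aprile, J. Wei, L. Zhang, On the construction of non-simple blow-up solutions for the singular Liouville equation with a potential. arXiv:2307.15811.
\bibitem{dwz-high} T. D'Aprile, J. Wei, L. Zhang, High order vanishing theorems for nonsimple blowup solutions of singular Liouville equation. arXiv:2409.14463.
\bibitem{dwz-2nd} T. D'Aprile, J. Wei, L. Zhang, Second order classification for singular Liouville equations with a coefficient function. arXiv:2603.11735.
\bibitem{dwz-crit} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations. arXiv:2610.10968.
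\bibitem{dem} M. del Pino, P. Esposito, M. Musso, Two-dimensional Euler flows with concentrated vorticities. Trans. Amer. Math. Soc. 362 (2010), 6381--6395.
\bibitem{egp} P. Esposito, M. Grossi, A. Pistoia, On the existence of blowing-up solutions for a mean field equation. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.
\bibitem{kl} T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup. J. Differential Geom. 103 (2016), 377--424.
\bibitem{li} Y. Y. Li, Harnack type inequality: the method of moving planes. Comm. Math. Phys. 200 (1999), 421--444.
\bibitem{pt} J. Prajapat, G. Tarantello, On a class of elliptic problems in $\mathbb R^2$: symmetry and uniqueness results. Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.
\bibitem{wz1} J. Wei, L. Zhang, Estimates for Liouville equation with quantized singularities. Adv. Math. 380 (2021); arXiv:1905.04123. Theorem numbers refer to the arXiv version.
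\bibitem{wz2} J. Wei, L. Zhang, Vanishing estimates for Liouville equation with quantized singularities. arXiv:2104.04988.
\bibitem{wz3} J. Wei, L. Zhang, Laplacian vanishing theorem for quantized singular Liouville equation. arXiv:2202.10825.
\end{thebibliography}

\end{document}
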